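\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title{The number of fiberings of a surface bundle over a 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\SFib}{SFib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ends}{Ends}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Nm}{Nm}

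\begin{document}

\begin{abstract}
We ask which closed manifolds are surface bundles in infinitely many ways. Thurston answered this in dimension 3, and Johnson proved finiteness in dimension 4 when the Euler characteristic is positive. We treat closed 5-manifolds whose fundamental group is not virtually a surface group. We prove that all but finitely many fiberings have a Seifert or Sol base and satisfy a linear condition on the monodromy. Conversely, this condition produces infinitely many fiberings; for some Nil bases we prove this only in a finite cover. In every dimension, we show that the fiberings of a closed manifold fall into finitely many families, analogous to Thurston's fibered faces.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a closed connected smooth manifold. A \emph{fibering} of $M$ is a smooth bundle $F\to M\to B$ in which $F=S_g$ is a closed orientable surface of genus $g>1$. We identify two fiberings when their fibers have the same fundamental group inside $\pi_1(M)$. Following Chen \cite{Ch}, we write $\SFib(M)$ for the number of fiberings. The subject of this paper is the problem of deciding when $\SFib(M)$ is infinite.

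When $\dim M=3$, Thurston \cite{Th} showed that the fiberings are the primitive integral classes in finitely many open cones of $H^1(M;\R)$, the cones over the \emph{fibered faces} of his norm. So a fibered 3-manifold has infinitely many fiberings exactly when $b_1(M)>1$. Fried \cite{Fr} showed that the fiberings over one face are cross-sections of a single flow.

When $\dim M=4$ and $\chi(M)>0$, Johnson \cite{Jo} proved that $\SFib(M)$ is finite. Salter \cite{Sa} showed that it can be arbitrarily large, and Chen \cite{Ch} computed it for several examples. Johnson's argument uses the fact that a nontrivial finitely generated normal subgroup of a surface group has finite index. This fails for 3-manifold groups, and we know of no earlier finiteness theorem for $\dim M=5$.

Our answer in dimension 5 is phrased in terms of the monodromy. Let $\dim B\le 3$ and $\Gamma=\pi_1(B)$. Modulo torsion, the largest nilpotent normal subgroup of $\Gamma$ is a lattice in a simply connected nilpotent Lie group. Let $\fu$ be the Lie algebra of this group. The group $\Gamma$ acts on $\fu$ by conjugation and on $H_1(F;\R)$ by monodromy. We call the fibering $F\to M\to B$ \emph{flexible} if
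\begin{equation}\label{flex}
\Hom_\Gamma\big(H_1(F;\R),\fu\big)\neq 0,
\end{equation}
and \emph{rigid} otherwise. For $\dim B=3$, the algebra $\fu$ is zero unless $B$ is a Seifert or Sol manifold. See Section 3 for the list of cases.

\begin{thm}[\bf Finiteness of rigid fiberings]\label{main}
Let $M$ be a closed manifold of dimension at most 5 such that $\pi_1(M)$ is not virtually a surface group. Then $M$ has only finitely many rigid fiberings. In particular, it has only finitely many fiberings over 3-manifolds that are neither Seifert nor Sol.
\end{thm}

The hypothesis on $\pi_1(M)$ says that every base has infinite fundamental group. It cannot be dropped: $S_g\times S^3$ fibers over infinitely many lens spaces (Remark \ref{lens}). Our second theorem is a converse. Call $B$ \emph{exceptional} if it is a Nil-manifold whose fundamental group is not nilpotent.

\begin{thm}[\bf Flexible fiberings deform]\label{converse}
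Let $F\to M\to B$ be a flexible fibering with $\dim B\le 3$. If $B$ is not exceptional, then $\SFib(M)=\infty$. If $B$ is exceptional, then $\SFib(\hat M)=\infty$ for a cover $\hat M\to M$ of degree at most 12.
\end{thm}

\begin{cor}[\bf The criterion in dimension 5]\label{criterion}
Let $M$ be as in Theorem \ref{main}, and suppose that $M$ has no flexible fibering over an exceptional base. Then $\SFib(M)=\infty$ if and only if $M$ has a flexible fibering.
\end{cor}

For $B=S^1$, condition \eqref{flex} says $b_1(M)>1$. For $B$ a hyperbolic surface it never holds. So Corollary \ref{criterion} contains Thurston's criterion and Johnson's finiteness theorem. In dimension 5 the module $\fu$ can be far from trivial. For example, let $B$ be the mapping torus of an Anosov map $f$ of $T^2$, and suppose that $f$ lifts to a branched cover $S_g\to T^2$. Use the lift as monodromy, via $\pi_1(B)\to\Z$. Then $H_1(S_g;\R)\to H_1(T^2;\R)=\fu$ is equivariant, so the total space has infinitely many fiberings.

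Part of the proof works in every dimension. The fundamental group $N$ of a fiber is normal in $\pi_1(M)$, so $\pi_1(M)$ acts on the circle $\partial N$. We say that two fiberings lie in the same \emph{face} when these two circle actions are conjugate. The next theorem replaces the finiteness of the set of fibered faces.

\begin{thm}[\bf Finitely many faces]\label{faces}
Let $G$ be a group with a presentation having $k$ generators and relators of total length $\ell$. Then the normal surface subgroups of $G$ lie in at most $2^k3^{\ell}$ faces. If $N$ and $N'$ lie in one face, then $G/N$ and $G/N'$ are quasi-isometric.
\end{thm}

In particular, for a closed manifold of any dimension, the fundamental groups of the bases of its fiberings lie in finitely many quasi-isometry classes.

Two points remain open. We do not know whether the cover in Theorem \ref{converse} is needed, and we do not know how to count the fiberings inside one face when $\dim M>5$.

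\begin{qu}[\bf Higher dimensions]
Let $M$ be a closed aspherical manifold with $\SFib(M)=\infty$. Must $M$ fiber over a base whose fundamental group has an infinite abelian normal subgroup?
\end{qu}

\section{Definition of faces and the proof of Theorem \ref{faces}}
This section makes the definition of a face precise and counts the faces. It then compares the bases of two fiberings in one face.

A \emph{normal surface subgroup} of a group $G$ is a normal subgroup $N\cong\pi_1(S_g)$ with $g>1$. For a fibering $F\to M\to B$, the image of $\pi_2(B)\to\pi_1(F)$ is central, hence trivial. So $\pi_1(F)$ is a normal surface subgroup of $\pi_1(M)$ with quotient $\pi_1(B)$. Conjugation gives an action of $G$ on the Gromov boundary $\partial N\cong S^1$, which extends the usual action of $N$.

\begin{defn}[\bf Face]
Two normal surface subgroups $N,N'$ of $G$ lie in the same \textbf{face} if there is a $G$-equivariant homeomorphism $\partial N\to\partial N'$.
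\end{defn}

\subsection{Counting faces}
We use Matsumoto's rigidity theorem \cite{Ma}: an orientation-preserving action of $\pi_1(S_g)$ on the circle with Euler number $\pm(2g-2)$ is semi-conjugate to the action on $\partial\pi_1(S_g)$. If the action is minimal, then the semi-conjugacy is a conjugacy. See \cite{Gh} for background.

\begin{lem}\label{count}
With the notation of Theorem \ref{faces}, there are at most $2^k3^\ell$ faces.
\end{lem}
\begin{proof}
Given $N$, identify $\partial N$ with $\R/\Z$. Let $\tilde G_N$ be the group of pairs $(g,f)$, where $g\in G$ and $f$ is a lift to $\R$ of the action of $g$. This is an extension of $G$ by the group $\langle z\rangle$ of integer translations.

For each generator $x$, let $w(x)=\pm1$ record whether $x$ preserves orientation. Let $\tilde x$ be the lift with $\tilde x(0)\in[0,1)$. For every integer $j\ge0$, both $\tilde x$ and $\tilde x^{-1}$ map $[-j,j]$ into $[-j-1,j+1]$. So a relator $r$, evaluated on the lifts, equals $z^{m(r)}$ with $|m(r)|\le|r|$. The extension has the presentation
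\[
\tilde G_N=\big\langle\, \tilde x,\ z \ \big|\ \tilde xz\tilde x^{-1}=z^{w(x)},\ r=z^{m(r)}\,\big\rangle .
\]
There are at most $2^k\prod_r(2|r|+1)\le 2^k3^\ell$ possibilities for $(w,m)$. It remains to show that $N$ and $N'$ lie in one face if they have the same $(w,m)$.

In that case $\tilde G_N$ and $\tilde G_{N'}$ are isomorphic extensions of $G$. Restrict them to $N'$. We see that $N'$ preserves the orientation of $\partial N$ and has the same Euler number on $\partial N$ as on $\partial N'$, namely $\pm\chi(N')$.

Since this number is nonzero, $N'$ has no finite orbit in $\partial N$. Hence it has a unique minimal set \cite[Proposition 5.6]{Gh}. This set is $G$-invariant because $N'$ is normal. It is all of $\partial N$ because $N$ acts minimally. By Matsumoto's theorem there is an $N'$-equivariant homeomorphism $h:\partial N\to\partial N'$.

Such an $h$ is unique, since it must match the attracting fixed points of the elements of $N'$, and these are dense. For $g\in G$, the map $g^{-1}hg$ is also $N'$-equivariant. Therefore $h$ is $G$-equivariant.
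\end{proof}

\subsection{A connected family of quasi-isometries}
Let $N,N'$ lie in one face, and identify their boundaries. Put $\Gamma=G/N$ and $\Gamma'=G/N'$. Let $T$ be the space of three-element subsets of the circle. It is connected, $G$ acts on it, and each of $N,N'$ acts properly and cocompactly. Fix a relatively compact open set $D\subset T$ with $ND=N'D=T$. For $\tau\in T$ define
\[
C_\tau=\{(gN,gN')\ :\ g\in G,\ g^{-1}\tau\in D\}\subset\Gamma\times\Gamma'.
\]
The next lemma is a version of Gromov's construction of quasi-isometries from topological couplings \cite[0.2.C]{Gr}.

\begin{lem}\label{coupling}
The relations $C_\tau$ have the following properties.
\begin{enumerate}
\item $C_\tau$ is a quasi-isometry from $\Gamma$ to $\Gamma'$, with constants independent of $\tau$.
\item $C_{g\tau}=g\,C_\tau$ for $g\in G$, where $G$ acts on both factors from the left.
\item Each pair in $C_\tau$ belongs to $C_\sigma$ for all $\sigma$ near $\tau$.
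\end{enumerate}
\end{lem}
\begin{proof}
Part (2) is immediate, and (3) holds because $D$ is open. Since $ND=N'D=T$, the set $C_\tau$ projects onto both factors.

Suppose that $g_1^{-1}\tau$ and $g_2^{-1}\tau$ lie in $D$. Then $h=g_1^{-1}g_2$ satisfies $hD\cap D\ne\emptyset$. Since $N$ acts properly, each coset of $N$ contains only finitely many $h$ with this property. So a bound on the word length of $hN$ gives a bound on the word length of $hN'$, independently of $\tau$. The same holds with $N$ and $N'$ exchanged. Thus the $C_\tau$ are uniform coarse equivalences of Cayley graphs, which gives (1).
\end{proof}

Lemmas \ref{count} and \ref{coupling}(1) prove Theorem \ref{faces}.

\section{Description of the possible bases}
Here we record what geometrization says about the bases. References are \cite{AFW,Sc}. For non-orientable manifolds we also use that a manifold double covered by a geometric 3-manifold is geometric \cite{MS,DL}.

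Let $B$ be a closed manifold of dimension at most 3 with infinite fundamental group $\Gamma$. Let $\hat B$ be $B$ if $B$ is orientable, and its orientation cover otherwise. Then $B$ has one of four types.
\begin{itemize}
\item[(a)] $B$ is a 3-manifold and $\Gamma$ has infinitely many ends.
\item[(b)] $B$ is an aspherical 3-manifold and $\hat B$ has a nontrivial geometric decomposition along tori and Klein bottles.
\item[(c)] $B$ is a hyperbolic surface or a hyperbolic 3-manifold.
\item[(d)] $B=\Gamma\backslash X$ for a geometry $X$ in the table below.
\end{itemize}
In types (a), (b) and (c) we have $\fu=0$. In type (d), $\Isom(X)$ has a simply connected nilpotent normal subgroup $U$ that acts freely and properly on $X$. The group $\Lambda=\Gamma\cap U$ is a lattice in $U$, and $\fu$ is the Lie algebra of $U$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
$X$ & $U$ & $\Gamma/\Lambda$\\ \hline
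$\R^k$, $k\le3$ & $\R^k$ & of order at most 48\\
$S^2\times\R$ & $\R$ & of order at most 2, for a suitable metric\\
Nil & Nil & of order at most 12\\
$\Hy^2\times\R$, $\widetilde{\mathrm{SL}}_2(\R)$ & $\R$ & a cocompact lattice in $\Isom(\Hy^2)$\\
Sol & $\R^2$ & virtually $\Z$, acting faithfully on $U$
\end{tabular}
\end{center}

In the Sol case, the elements of infinite order in $\Gamma/\Lambda$ act on $U$ by hyperbolic matrices. In the Nil case, $B$ is exceptional exactly when $\Gamma\neq\Lambda$.

\section{Fiberings over reducible and non-geometric 3-manifolds}
We now deal with types (a) and (b). In both, quasi-isometries act on a totally disconnected space attached to $\Gamma$. The connected family $C_\tau$ must then act by a single map. Throughout, $G=\pi_1(M)$.

\begin{lem}\label{typea}
Each face contains only finitely many fiberings with base of type (a).
\end{lem}
\begin{proof}
Let $N,N'$ be two such fiber groups. Each $C_\tau$ induces a homeomorphism $E_\tau:\Ends(\Gamma)\to\Ends(\Gamma')$. Fix an end $\varepsilon$, represented by a geodesic ray. We claim that $E_\tau(\varepsilon)$ is continuous in $\tau$.

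By Lemma \ref{coupling}(1) and (3), for $\sigma$ near $\tau$ the images of the ray under $C_\sigma$ and $C_\tau$ are uniform quasi-geodesics sharing a long initial segment. Given a ball in $\Gamma'$, they therefore end in the same component of its complement once $\sigma$ is close enough to $\tau$. This proves the claim.

Since $T$ is connected and $\Ends(\Gamma')$ is totally disconnected, $E_\tau$ does not depend on $\tau$. By Lemma \ref{coupling}(2) it is $G$-equivariant. So the kernel $N^*$ of the action of $G$ on $\Ends(G/N)$ is the same for all $N$ of type (a) in the face.

By the sphere theorem, $\pi_1(\hat B)$ is a nontrivial free product. It has infinitely many ends and acts faithfully on them. Hence $[N^*:N]\le2$. The group $N^*$ is finitely generated, so it has only finitely many subgroups of index at most 2.
\end{proof}

For type (b), call a component of the preimage in $\tilde B$ of a geometric piece of $\hat B$ a \emph{block}. No block lies in a bounded neighborhood of another. We use the theorem of Kapovich and Leeb \cite[Theorem 1.1]{KL}. It says that, for $B$ and $B'$ of type (b), a quasi-isometry $\tilde B\to\tilde B'$ maps each block to within Hausdorff distance $r$ of a block. Here $r$ depends only on the two manifolds and the quasi-isometry constants. The induced map on blocks is a bijection.

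\begin{lem}\label{typeb}
Each face contains at most one fibering with base of type (b).
\end{lem}
\begin{proof}
Let $N,N'$ be two such fiber groups, and view $C_\tau$ as a quasi-isometry $\tilde B\to\tilde B'$. Fix a block $Y\subset\tilde B$. Let $Y'(\tau)$ be the block within Hausdorff distance $r$ of $C_\tau(Y)$. By Lemma \ref{coupling}(1), one value of $r$ works for all $\tau$.

Suppose that $\tau_j\to\tau$. By Lemma \ref{coupling}(3), each point of $C_\tau(Y)$ is within $r$ of $Y'(\tau_j)$ for large $j$. In particular these blocks meet a fixed ball, so only finitely many occur. A block that occurs infinitely often contains $C_\tau(Y)$ in its $r$-neighborhood, so it equals $Y'(\tau)$. Thus $Y'(\tau)$ is locally constant in $\tau$, hence constant.

An element $n\in N$ acts trivially on $\tilde B$. So Lemma \ref{coupling}(2) gives
\[
Y'(\tau)=Y'(n\tau)=nY'(\tau).
\]
Therefore the image of $N$ in $\Gamma'$ preserves every block of $\tilde B'$. It then preserves the flats between blocks, so it is a virtually abelian normal subgroup of $\Gamma'$. The fundamental group of a non-geometric aspherical 3-manifold has no nontrivial such subgroup. Hence $N\subset N'$, and $N=N'$ by symmetry.
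\end{proof}

\section{Fiberings over hyperbolic manifolds}
The result of this section handles type (c), and also the base orbifolds of Seifert manifolds. For surface group quotients it goes back to Johnson \cite{Jo}. For the Fuchsian quotients of K\"ahler and quasi-projective groups, see Delzant \cite{De} and Corlette--Simpson \cite{CS}. The proof is a limiting argument of the kind developed in \cite{Be,Pa,Se}.

\begin{lem}\label{hyp}
A finitely presented group $G$ has only finitely many finitely generated normal subgroups $R$ such that $G/R$ is isomorphic to a cocompact lattice in $\Isom(\Hy^2)$ or $\Isom(\Hy^3)$.
\end{lem}
\begin{proof}
Such a lattice has no nontrivial virtually solvable normal subgroup. So $R$ is determined by its intersection with any given finite index subgroup of $G$. Replacing $G$ by the intersection of its subgroups of index at most 2, we may assume that the lattices preserve orientation.

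Suppose, for a contradiction, that $\rho_i:G\to\PSL_2(\C)$ are homomorphisms onto such lattices with distinct finitely generated kernels $R_i$. Fix a finite generating set $S$ of $G$, and put
\[
d_i=\inf_{x\in\Hy^3}\ \max_{s\in S}\ d(x,\rho_i(s)x).
\]
After passing to a subsequence, one of two cases holds.

\medskip
\noindent{\bf\boldmath Case 1: $d_i$ is bounded.}
After conjugating and passing to a further subsequence, $\rho_i$ converges to some $\rho$. By J\o rgensen--Klein \cite{JK}, $\rho(G)$ is discrete and non-elementary, and $\ker\rho\subset R_i$ for large $i$.

By Selberg's lemma and Scott's core theorem, $\rho(G)$ is virtually the fundamental group of a compact 3-manifold. In such a group, a finitely generated normal subgroup whose quotient is not virtually cyclic is itself virtually cyclic \cite[Theorem 11.1]{He}. This applies to $R_i/\ker\rho$. A non-elementary Kleinian group has no nontrivial virtually cyclic normal subgroup. So $R_i=\ker\rho$ for all large $i$, a contradiction.

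\medskip
\noindent{\bf\boldmath Case 2: $d_i\to\infty$.}
Fix a nonprincipal ultrafilter $\omega$; limits and the words ``almost all'' refer to $\omega$. After rescaling by $1/d_i$, the actions on $\Hy^3$ converge to an action of $G$ on an $\R$-tree with no global fixed point \cite{Be,Pa}. Let $\mathcal T$ be the minimal invariant subtree. Put
\[
K=\{g\in G:\rho_i(g)=1\text{ for almost all }i\},\qquad L=G/K.
\]
The group $K$ acts trivially on $\mathcal T$. By Hilbert's basis theorem, the condition that a representation kills $K$ follows from finitely many of its instances. Hence $K\subset R_i$ for almost all $i$.

\begin{claim}\label{solv}
Every solvable subgroup of $L$ is finitely generated.
\end{claim}
The $\rho_i$ embed $L$ in $\PSL_2$ of an ultrapower of $\C$. The image has no nontrivial unipotent element, because cocompact lattices have none. A solvable subgroup is therefore virtually diagonalizable, over a finite extension of the field generated by the matrix entries. Its eigenvalues are units in a finitely generated integral domain. Such units form a finitely generated group \cite[Chapter 2, \S7]{La}. This proves the claim.

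\begin{claim}\label{arc}
The pointwise stabilizer in $L$ of a nondegenerate arc of $\mathcal T$ is metabelian.
\end{claim}
Conjugate each $\rho_i$ so that the ends of the arc are represented by the points $(0,e^{\pm s_i})$ of the upper half-space. Then $s_i/d_i$ has a positive limit. For $p=(0,e^s)$ and $A=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ of determinant one,
\[
2\cosh d(p,Ap)=|\alpha|^2+|\delta|^2+e^{-2s}|\beta|^2+e^{2s}|\gamma|^2 .
\]
If $a$ fixes the arc, then $\rho_i(a)$ moves both points by $o(s_i)$. So its diagonal entries have size at most $e^{o(s_i)}$, and its other entries have size at most $e^{-s_i+o(s_i)}$. It follows that $\rho_i([a,b])\to1$ whenever $a$ and $b$ fix the arc.

By the Zassenhaus lemma, two elements of a discrete subgroup of $\PSL_2(\C)$ commute if they are close enough to the identity. So any two commutators of elements fixing the arc commute in $L$. This proves the claim.

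\medskip
An ascending union of metabelian groups is metabelian. By the two claims, ascending chains of arc stabilizers therefore terminate, so the action on $\mathcal T$ is stable. The tree $\mathcal T$ is not a line, since otherwise $L$ would be solvable.

We now apply the theorem of Bestvina and Feighn \cite[Theorem 9.5]{BF}. It says that a finitely presented group with a nontrivial minimal stable action on an $\R$-tree other than a line splits over an $E$-by-cyclic subgroup, where $E$ fixes an arc. Thus $G$ acts minimally, with no fixed point, on a simplicial tree $\mathcal T'$ whose edge stabilizers have solvable image in $L$.

Take any $i$ with $K\subset R_i$. Suppose that $R_i$ fixes no point of $\mathcal T'$. Being finitely generated, $R_i$ acts cocompactly on its minimal subtree. This subtree is $G$-invariant, so it is all of $\mathcal T'$. Then $G/R_i$ acts on the finite graph $R_i\backslash\mathcal T'$. So the image of an edge stabilizer has finite index in $G/R_i$. This is impossible, since that image is solvable.

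Hence $R_i$ fixes a point. Its fixed set is $G$-invariant, so $R_i$ acts trivially on $\mathcal T'$ and lies in every edge stabilizer. Choose two such indices $i,j$ with $R_j\not\subset R_i$. Then the image of $R_j$ in $G/R_i$ is a nontrivial solvable normal subgroup, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{main}}
It remains to count the rigid fiberings with base of type (d). For such a fibering, let $R\subset G=\pi_1(M)$ be the preimage of $\Lambda$. It is a finitely generated normal subgroup that contains the fiber group $N$. We first count the groups $R$, and then the groups $N$ inside a given $R$.

\subsection{\boldmath Finiteness of the subgroups $R$}
\begin{lem}\label{R}
Only finitely many subgroups $R$ arise from the fiberings of $M$ with base of type (d).
\end{lem}
\begin{proof}
For the geometries $\R^k$, $S^2\times\R$ and Nil, the index of $R$ in $G$ is at most 48. For $\Hy^2\times\R$ and $\widetilde{\mathrm{SL}}_2(\R)$, apply Lemma \ref{hyp}. We show that all fiberings with Sol base have the same $R$.

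First note that in the fundamental group $\Gamma$ of a Sol manifold, any normal subgroup $A\cong\Z^2$ has centralizer $\Lambda$. Indeed, suppose that some $a\in A$ acts hyperbolically on $U$. Then $[a,\Lambda]$ is a nontrivial subgroup of $A\cap\Lambda$ that does not commute with $a$, which is absurd. So $A\cap\Lambda$ has finite index in $A$ and spans $U$. Since $\Gamma/\Lambda$ acts faithfully on $U$, the centralizer of $A$ lies in $\Lambda$. In particular $A\subset\Lambda$, and the centralizer equals $\Lambda$.

Now fix one fibering with Sol base. Solvable subgroups of mapping class groups are virtually abelian \cite{BLM}. The commutator subgroup of any finite index subgroup of $\Gamma$ contains a finite index subgroup of $\Lambda$. So a finite index subgroup of $\Lambda$ has trivial monodromy. The centralizer $C_G(N)$ maps isomorphically onto the kernel of the monodromy. Hence $A=C_G(N)\cap R$ is a normal subgroup of $G$ isomorphic to $\Z^2$.

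Let $N'$ be the fiber group of any fibering with Sol base. Then $A\cap N'=1$, because a surface group has no nontrivial abelian normal subgroup. So $A$ embeds as a normal subgroup of $G/N'$. By the second paragraph, $R'=C_G(A)$. This group does not depend on $N'$.
\end{proof}

\subsection{\boldmath Finiteness of the rigid subgroups of $R$}
Let $G$ be a finitely generated group and $R$ a finitely generated normal subgroup. Let $U$ be a simply connected nilpotent Lie group with Lie algebra $\fu$. Suppose that $N\subset R$ is normal in $G$ and that $R/N$ is isomorphic to a lattice in $U$. By Malcev's theorem, the action of $G$ on $R/N$ extends to $U$, so $G$ acts on $\fu$. We call $N$ \emph{rigid} if there is no nonzero $G$-equivariant homomorphism $N\to\fu$. For fiber groups this agrees with \eqref{flex}. The next argument is modeled on Weil's rigidity theorem \cite{We}.

\begin{lem}\label{weil}
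For given $G$, $R$ and $U$, there are only finitely many rigid $N$.
\end{lem}
\begin{proof}
The groups $U$ and $\Aut(U)$ are real algebraic. Consider the pairs of homomorphisms $\pi:R\to U$ and $\alpha:G\to\Aut(U)$ that satisfy
\[
\pi(grg^{-1})=\alpha(g)\big(\pi(r)\big)\qquad(g\in G,\ r\in R).
\]
They are the real points of an affine scheme $\mathcal X$ of finite type over $\R$. Each $N$ gives a point $x_N=(\pi,\alpha)$ with $\ker\pi=N$.

Let $N$ be rigid. Let $(\mathcal O,\mathfrak m)$ be the local ring of $\mathcal X$ at $x_N$, and let $\tilde\pi:R\to U(\mathcal O)$ be the universal homomorphism. We show by induction that $\tilde\pi|_N$ is trivial modulo $\mathfrak m^j$ for every $j\ge1$. This holds for $j=1$. If it holds for $j$, then modulo $\mathfrak m^{j+1}$ the restriction $\tilde\pi|_N$ is a $G$-equivariant homomorphism
\[
N\to\fu\otimes\mathfrak m^j/\mathfrak m^{j+1}.
\]
The target is a direct sum of copies of $\fu$, so this homomorphism is zero.

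By Krull's intersection theorem, $\tilde\pi(N)=1$. Hence $\pi'(N)=1$ for every point $(\pi',\alpha')$ of every irreducible component of $\mathcal X$ through $x_N$. So if $N$ and $N'$ are rigid and $x_N,x_{N'}$ lie on one component, then $N\subset N'\subset N$. Since $\mathcal X$ has finitely many components, we are done.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{main}}
\begin{proof}[Proof of Theorem \ref{main}]
The group $G=\pi_1(M)$ is finitely presented and is not virtually a surface group. So every base has infinite fundamental group and belongs to one of the types (a)--(d).

By Theorem \ref{faces} and Lemmas \ref{typea} and \ref{typeb}, there are finitely many fiberings of types (a) and (b). By Lemma \ref{hyp}, there are finitely many of type (c). In type (d) there are four possibilities for $U$, and finitely many for $R$ by Lemma \ref{R}. Lemma \ref{weil} gives finitely many rigid fiberings for each pair $(R,U)$.
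\end{proof}

\begin{rmk}\label{lens}
Let $\theta:S_g\to\R/\Z$ be a smooth map that is surjective on fundamental groups. For $m\ge1$, let $\mu_m$ be the group of $m$-th roots of unity. Define
\[
S_g\times S^3\to S^3/\mu_m,\qquad (x,y)\mapsto e^{2\pi i\theta(x)/m}\,y .
\]
This is a submersion whose fiber is a connected $m$-fold cover of $S_g$. So $S_g\times S^3$ has infinitely many fiberings, and all of them are rigid.
\end{rmk}

\section{Deforming a flexible fibering}
Finally we prove Theorem \ref{converse}. As in Tischler's theorem \cite{Ti}, the idea is to tilt the projection slightly. The following lemma holds in every dimension.

\begin{lem}\label{tilt}
Let $F\to M\xrightarrow{p}B$ be a fibering and let $\Gamma=\pi_1(B)$. Suppose that a vector group $V\cong\R^k$ acts smoothly, freely and properly on $\tilde B$, and that $\Gamma$ normalizes $V$. Suppose that $A\subset\Gamma\cap V$ is a lattice in $V$ that is normal in $\Gamma$. If
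\[
\Hom_\Gamma\big(H_1(F;\Q),A\otimes\Q\big)\ne0,
\]
then $\SFib(M)=\infty$.
\end{lem}
\begin{proof}
Write $G=\pi_1(M)$ and $N=\pi_1(F)$, and let $\bar g\in\Gamma$ be the image of $g\in G$. Replacing $A$ by $2A$, we may assume that the monodromy of $A$ preserves the orientation of $F$.

\medskip
\noindent{\bf Step 1: A cocycle.}
Let $W=A\otimes\Q$, and let $e$ be the Euler class of the vertical tangent bundle, with twisted coefficients if necessary. Integration along the fiber gives $p_!(e\smile p^*\beta)=\chi(F)\beta$. So $H^2(B;W)\to H^2(M;W)$ is injective. By the Serre spectral sequence, the restriction map
\[
H^1(G;W)=H^1(M;W)\to\Hom_\Gamma\big(H_1(F;\Q),W\big)
\]
is surjective. After clearing denominators on a finite generating set, we obtain a cocycle $c:G\to A$ whose restriction to $N$ is a nonzero homomorphism.

\medskip
\noindent{\bf Step 2: A family of submersions.}
A partition of unity gives a smooth map $u:\tilde M\to V$ with $u(gx)=\bar g(u(x))+c(g)$. Let $\tilde p:\tilde M\to\tilde B$ be the lift of $p$. For $t\in\R$ put
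\[
f_t(x)=\big(tu(x)\big)\cdot\tilde p(x),\qquad \rho_t(g)=\big(tc(g)\big)\circ\bar g\ \in\operatorname{Diff}(\tilde B).
\]
Then $\rho_t$ is a homomorphism and $f_t(gx)=\rho_t(g)f_t(x)$. Since $f_0=\tilde p$ is a submersion and $M$ is compact, $f_t$ is a submersion for small $t$.

\medskip
\noindent{\bf Step 3: The new bases are manifolds.}
For $y\in\tilde B$, let $\Sigma_y\subset\Gamma$ be the stabilizer of the orbit $Vy$. It acts freely on $Vy\cong V$ by affine maps.

We claim that the indices $[\Sigma_y:A]$ are bounded. Choose compact sets $C\subset\tilde B$ and $C'\subset V$ with $\Gamma C=\tilde B$ and $A+C'=V$. We may assume $y\in C$. Then each coset of $A$ in $\Sigma_y$ meets the finite set $\{\gamma\in\Gamma:\gamma C\cap C'C\neq\emptyset\}$, which proves the claim. Let $d$ be a common multiple of these indices.

Fix $n$ coprime to $d$, and let $\Gamma_n=(\tfrac1nA)\Gamma$. This group contains $\Gamma$ with finite index, so it acts properly on $\tilde B$. Also $\Gamma\cap\frac1nA=A$, since an element of this intersection has order modulo $A$ dividing both $n$ and $d$.

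We check that $\Gamma_n$ acts freely. Suppose that $v\gamma$ fixes $y$, where $v\in\frac1nA$ and $\gamma\in\Gamma$. Then $\gamma\in\Sigma_y$. Let $m$ be the order of $\gamma$ modulo $A$, which divides $d$. Put $a=\gamma^m\in A$ and $\Nm=1+\gamma+\dots+\gamma^{m-1}$, an endomorphism of $V$.

The element $(v\gamma)^m=\Nm(v)+a$ of $V$ fixes $y$, so it is zero. Hence $na\in\Nm(A)$. Also $ma=\Nm(a)$, because $\gamma$ commutes with $a$. As $m$ and $n$ are coprime, $a=\Nm(b)$ for some $b\in A$. Then $b^{-1}\gamma\in\Sigma_y$ has finite order, so it fixes a point of the affine space $Vy$. Since $\Gamma$ acts freely, $\gamma=b$. So $v\gamma$ lies in $V$, and it is trivial because it fixes $y$.

\medskip
\noindent{\bf Step 4: The new fibers.}
Take $t=1/n$, with $n$ large and coprime to $d$. Then $\rho_t(G)\subset\Gamma_n$, so $f_t$ descends to a submersion from $M$ onto the closed manifold $\rho_t(G)\backslash\tilde B$. By Ehresmann's theorem this is a fiber bundle. Its fiber $F_n$ is a connected closed surface, and the image of $\pi_1(F_n)$ in $G$ is
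\[
N_n=\ker\rho_t=\{g\in G:\ \bar g=-c(g)/n\}.
\]

The group $N_n$ maps into $\Gamma\cap\frac1nA=A$. The plane field $\ker df_t$ is homotopic to the vertical plane field of $p$, whose orientation character is trivial on the preimage of $A$. So $F_n$ is orientable. Moreover $N_n\supset[N,N]$, so $F_n$ has genus at least 2. We have found a fibering with fiber group $N_n$.

Suppose that $N_n=N_{n'}$ with $n\neq n'$. Then each $g\in N_n$ satisfies $c(g)=0$ and $\bar g=1$. So $N_n$ lies in $\ker(c|_N)$. This subgroup has infinite index in $N$, so it is free, whereas $N_n$ is a closed surface group. Therefore the fiberings are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Since $\fu\ne0$, the base has type (d). The lattice $\Lambda$ gives $\fu$ a $\Gamma$-invariant rational structure, so \eqref{flex} also holds over $\Q$. If $U$ is abelian, apply Lemma \ref{tilt} with $V=U$ and $A=\Lambda$.

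Suppose next that $U=\mathrm{Nil}$ and $\Gamma=\Lambda$. Then $\Gamma$ acts unipotently on $\fu$. So the image of a nonzero equivariant map $H_1(F;\Q)\to\fu$ has a trivial one-dimensional quotient. The center $V$ of $U$ is a trivial $\Gamma$-module. Hence Lemma \ref{tilt} applies to $V$ and $A=\Lambda\cap V$.

If $B$ is exceptional, let $\hat M$ be the pullback of $M$ to $\Lambda\backslash\mathrm{Nil}$. This cover has degree at most 12, and the induced fibering is still flexible. The previous case gives $\SFib(\hat M)=\infty$.
\end{proof}

Corollary \ref{criterion} follows from Theorems \ref{main} and \ref{converse}.

\end{document}
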